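# The Two–Level Correlations of Disordered Wires Obtained from One–Point Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of a disordered wire follow Random Matrix Theory only if the wire is short. We show that their two–level correlations are nevertheless fixed exactly by one–point functions. For a long wire of arbitrary cross section, the spectral form factor is $t^2$ times the mean intensity reflected after a delay $t$. For isotropic disorder it is a Laplace transform of the level density of a Laguerre ensemble. This holds for every number of channels, in the orthogonal, unitary and symplectic classes, with or without topologically protected channels. For finite length we obtain an exact formula in terms of a birth and death process on Young diagrams. All results are proved.

## I. Introduction

The Gaussian ensembles with Dyson index $\beta=1,2,4$ describe the spectrum of a small disordered sample. In a wire longer than the localization length, the levels become almost independent. The correlations between these extremes are a central subject of the supersymmetric field theory of disorder [1,2]. For the Gaussian ensembles, Grönqvist, Guhr and Kohler [3] found that the generating function of the one–point function already contains all correlations, and they suggested that this might matter in field theory. Their argument needs determinant and Pfaffian structures which are not available for a wire with time reversal invariance.

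Previous work on wires concerns two limits. For one channel, Gor'kov, Dorokhov and Prigara [4] calculated the level correlations with Berezinskii's technique [5]. For infinitely many channels, the $\sigma$ model leads to transfer equations, which Altland and Fuchs [6] solved numerically in the unitary class. Closed expressions for infinitely many channels and very long wires were derived by Micklitz [7] in that class, and by Marinho and Micklitz [8] in all three. These are derivations at the level of theoretical physics.

Here we solve the two–level problem rigorously for every number of channels. The key is an exact identity between the level correlations of the closed wire and the mean reflection of an open, absorbing one. For long isotropic wires it gives a closed formula. This includes wires with protected channels, for which the spectrum turns out to be rigid rather than Poissonian. At finite length it gives a Markov process with at most three coordinates, however many channels there are.

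Several ingredients are known. The Laguerre law for reflection by an absorbing wire is due to Beenakker, Paasschens and Brouwer and to Bruce and Chalker [9]. Titov and Beenakker [10] continued it analytically to obtain the reflected pulse. We rederive both in the generality needed; the new point is that this pulse *is* the form factor. Martingales for Prüfer phases are a standard one–channel tool [11]. Our Markov process generalizes Berezinskii's recursion and resembles those of Borodin and Olshanski [12]. For other properties of wires with protected channels, see Ref. [13].

Section II defines the model. The results and their consequences are stated in Section III and proved in Section IV, with one calculation deferred to Appendix A. Section V concludes.

## II. Disordered Wires, Level Correlations and Reflection Matrices

The wire occupies $0\le x\le L$. It carries $n_+\ge1$ right–moving and $n_-\ge 1$ left–moving channels, and $n=n_++n_-$. At complex energy $z$ the wave function solves the Stratonovich equations

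$$
d\psi_+=i(z-h_+)\psi_+\,dx+dW\circ\psi_- ,\qquad d\psi_-=-i(z-h_-)\psi_-\,dx+dW^\dagger\circ\psi_+ . \tag{2.1}
$$

This is the Dirac equation with white noise backscattering. The fixed Hermitean matrices $h_\pm$ describe the transverse motion. The process $W(x)$ is a centered Brownian motion in the complex $n_+\times n_-$ matrices. We only require that $e^{i\varphi}W$ has the same law as $W$ for every phase $\varphi$. Otherwise its covariance

$$
C(a,a')=\mathbb E\left[\operatorname{tr}(W(1)^\dagger a)\,\overline{\operatorname{tr}(W(1)^\dagger a')}\right] \tag{2.2}
$$

is arbitrary.

Let $T(x,z)$ be the transfer matrix, with blocks $T_{\pm\pm}$. As $T(x,0)^{-1}T(x,z)$ solves an ordinary differential equation, $T$ is continuous in $(x,z)$ and entire in $z$. With $\Sigma=\operatorname{diag}(1_{n_+},-1_{n_-})$, solutions $\psi$ and $\psi'$ at energies $z$ and $z'$ obey

$$
d(\psi'^\dagger\Sigma\psi)=i(z-\bar z')\,\psi'^\dagger\psi\,dx . \tag{2.3}
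$$

A self–adjoint boundary condition reads $(\psi_+(0),\psi_-(L))=U\,(\psi_-(0),\psi_+(L))$ with a unitary $n\times n$ matrix $U$. The levels are the real energies at which it can be met. Let $\mathcal N_L(E,\omega)$ be their number in $(E,E+\omega]$, counted with multiplicity. The number variance per unit length and the form factor $K$ are defined by

$$
\sigma^2(\omega)=\lim_{L\to\infty}\frac{\operatorname{Var}\mathcal N_L(E,\omega)}{L}
=\frac{n}{\pi^2}\int_0^\infty K(t)\,\frac{1-\cos\omega t}{t^2}\,dt . \tag{2.4}
$$

The level density per unit length will turn out to be $n/2\pi$, so that independent levels correspond to $K=1$. The connected two–level correlation function per unit length is the distribution $\frac12\,d^2\sigma^2/d\omega^2$.

For a matrix $r_0$ with $\|r_0\|\le1$, consider the matrix solution with $\psi_+(0)=r_0$ and $\psi_-(0)=1$. If $\operatorname{Im}z\ge0$, Eq. (2.3) shows that $\psi_-$ is invertible and that the reflection matrix $r(x,z)=\psi_+\psi_-^{-1}$ has norm at most one. It satisfies

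$$
dr=i(2z\,r-h_+r-r\,h_-)\,dx+dW-r\circ dW^\dagger\circ r . \tag{2.5}
$$

Unless stated otherwise $r_0=0$, which describes an open wire. An imaginary energy $z=i\eta$ describes absorption.

We call the wire *isotropic* if $h_\pm=0$, if $W$ takes values in one of the spaces $\mathcal W$ below, and if $C(a,a')=\gamma\operatorname{tr}(aa'^\dagger)$ on $\mathcal W$ for some $\gamma>0$.

| $\beta$ | $\mathcal W$ | $m$ | $b$ | $d$ |
|---|---|---|---|---|
| 1 | symmetric matrices | $n_\pm$ | $0$ | 1 |
| 2 | all matrices | $\min(n_+,n_-)$ | $\lvert n_+-n_-\rvert$ | 1 |
| 4 | antisymmetric matrices | $\lfloor n_\pm/2\rfloor$ | $0$ for even $n_\pm$, $2$ for odd $n_\pm$ | 2 |

We assume $m\ge1$. In all cases $n=2dm+b$, and protected channels exist precisely if $b>0$. The mean free path is of order $1/\gamma m$ and the localization length of order $1/\gamma$. If $r_0\in\mathcal W$, then $r$ stays in $\mathcal W$. Apart from trivial zeros, $rr^\dagger$ has eigenvalues $R_1,\dots,R_m$, each of multiplicity $d$.

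Finally, $\rho(\mu)$ denotes the level density, normalized to $m$, of the Laguerre ensemble

$$
P(\mu_1,\dots,\mu_m)\propto\prod_{i<j}|\mu_i-\mu_j|^\beta\prod_{i=1}^m\mu_i^{\,b}e^{-\mu_i},\qquad \mu_i>0 . \tag{2.6}
$$

It is known explicitly in terms of Laguerre polynomials for all three values of $\beta$ [14].

## III. Form Factors, Laguerre Densities and Young Diagrams

Our first result needs no isotropy. It therefore covers bars of any dimension and any finite cross section.

**Theorem 1.** *For every wire (2.1) there is a finite positive measure $\mathcal I$ on $[0,\infty)$ such that*

$$
\lim_{L\to\infty}\mathbb E\,C\big(r(L,i\eta),r(L,i\eta)\big)=\int e^{-2\eta t}\,\mathcal I(dt),\qquad\eta>0 . \tag{3.1}
$$

*For all boundary conditions the limit (2.4) exists, and*

$$
\sigma^2(\omega)=\frac1{\pi^2}\int(1-\cos\omega t)\,\mathcal I(dt),\qquad\text{that is,}\qquad K(t)\,dt=\frac{t^2}{n}\,\mathcal I(dt). \tag{3.2}
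$$

*For every $L$ one has*

$$
\operatorname{Var}\mathcal N_L(E,\omega)\le\Big(n+\sqrt{L\sigma^2(\omega)}\Big)^2 . \tag{3.3}
$$

*Moreover, $L^{-1/2}\big(\mathcal N_L(0,\omega)-nL\omega/2\pi\big)$ converges in finite dimensional distributions to the centered Gaussian process in $\omega$ with stationary increments of variance $\sigma^2$.*

The left hand side of Eq. (3.1) is a one–point function: the mean reflectance of a half–infinite absorbing wire at a single energy, weighted with the covariance of the disorder. The measure $\mathcal I$ is the corresponding reflected intensity as a function of the delay. By the last statement, it fixes all joint fluctuations of the level counts at leading order.

**Theorem 2.** *For every isotropic wire, with $\kappa=\gamma/2d$ and $\tau=\kappa t$,*

$$
\boxed{\;K(t)=\frac{2d^2}{n}\,\tau^2\int_0^\infty \mu\,e^{-\tau\mu}\rho(\mu)\,d\mu\;},\qquad
\sigma^2(\omega)=\frac{\gamma d}{\pi^2}\int_0^\infty\frac{\omega^2}{\omega^2+\kappa^2\mu^2}\,\rho(\mu)\,d\mu . \tag{3.4}
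$$

In the unitary class this becomes

$$
K(t)=\frac{2n_+n_-}{n}\,\frac{\tau^2}{(1+\tau)^n}\;{}_2F_1(1-n_+,1-n_-;2;\tau^2). \tag{3.5}
$$

For one channel in each direction, $K=\tau^2/(1+\tau)^2$. For $m\to\infty$ with $b$ and $y=\tau/m$ fixed, $K\to e^{-2/y}I_b(2/y)$, with the modified Bessel function $I_b$. The case $b=0$ of this limit is the regime of Ref. [7]. In the orthogonal class with two channels in each direction,

$$
K(t)=\frac{\tau^2}{(2+\tau)^2}\left(1+\frac{3\tau+5}{(1+\tau)^3}\right). \tag{3.6}
$$

The long time behavior is set by the hard edge of $\rho$. Without protected channels, $b=0$, we find for $t\to\infty$ and $\omega\to0$

$$
K(t)=d\,\frac{\tau^2}{(\tau+m)^2}+O(\tau^{-1-\beta}),\qquad
\sigma^2(\omega)=d\,\frac{n\omega}{2\pi}-\frac{d\,n^2}{\pi^2\gamma}\,\omega^2\ln\frac1\omega+O(\omega^2). \tag{3.7}
$$

The leading terms are those of independent levels, or of independent Kramers pairs. The logarithm is the residual repulsion of localized states, here with its exact coefficient.

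With protected channels, $b>0$, the plateau disappears:

$$
K(t)\sim \text{const}\cdot t^{-b},\qquad
\sigma^2(\omega)=\begin{cases}O(\omega^2\ln(1/\omega)), & b=1,\\ O(\omega^2), & b\ge2 .\end{cases} \tag{3.8}
$$

By Eq. (3.3), the number variance then stays bounded as $L\to\infty$ in windows containing up to order $\sqrt L$ levels, or $\sqrt{L/\ln L}$ levels if $b=1$. Thus one protected channel makes the whole spectrum rigid, however many other channels there are.

We turn to finite length. Let the wire be isotropic with $b=0$, and close it by

$$
\psi_+(0)=u_0\psi_-(0),\qquad\psi_+(L)=u\,\psi_-(L). \tag{3.9}
$$

Here $u_0$ is any unitary matrix in $\mathcal W$. The matrix $u$ is independent of $W$ and uniformly distributed over the unitary matrices in $\mathcal W$.

Put $\theta=\beta/2$. For a Young diagram $\lambda$ with at most $m$ rows, set

$$
k_i=\lambda_i-\theta(i-1),\qquad A_i^\pm=\prod_{j\ne i}\Big(1\pm\frac{\theta}{k_i-k_j}\Big),\qquad i=1,\dots,m .
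$$

Let $\lambda(x)$ be the Markov process which adds or removes a box in row $i$ at the rates

$$
p_i^+=\frac\gamma d\,k_i^2A_i^+,\qquad p_i^-=\frac\gamma d\,\big(k_i+\theta(m-1)\big)^2A_i^- . \tag{3.10}
$$

These are non–negative, and they vanish if the result would not be a diagram. We write $\mathbb E_\lambda$ for the average with starting point $\lambda$, and $t_x=2\int_0^x|\lambda(x')|\,dx'$.

A box $s=(i,j)$ has content $c(s)=j-1-\theta(i-1)$, arm length $a(s)$ and leg length $l(s)$. For $\lambda\neq\emptyset$ define

$$
w_\lambda=\prod_{s\in\lambda,\ s\ne(1,1)}c(s)^2\;\prod_{s\in\lambda}\frac{\theta m+c(s)}{\big(1+\theta(m-1)+c(s)\big)\big(a(s)+\theta l(s)+\theta\big)\big(a(s)+\theta l(s)+1\big)} . \tag{3.11}
$$

**Theorem 3.** *For $\beta=1,2,4$, every $m$ and every $L$,*

$$
\operatorname{Var}\mathcal N_L(E,\omega)=\frac{\gamma dm}{\pi^2}\int_0^L\mathbb E_{(1)}\big[1-\cos\omega t_x\big]dx+\frac{d^2}{\pi^2}\sum_{\lambda\ne\emptyset}w_\lambda\,\mathbb E_\lambda\big[1-\cos\omega t_L\big]. \tag{3.12}
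$$

A box of content zero is never added, and $w_\lambda$ vanishes if $\lambda$ contains such a box other than $(1,1)$. Hence only the following shapes occur:

- two rows and one column for $\beta=1$;
- one row and one column for $\beta=2$;
- one row and two columns for $\beta=4$.

These counts match those of the radial coordinates of the $\sigma$ model [1], although no limit of many channels has been taken.

At $\gamma=0$, Eq. (3.12) is $d^2$ times the number variance of the circular ensemble with $m$ levels. Call this value $V_0$, and let $\bar s=mL\omega/\pi$ be the window size in units of the mean spacing. For $\gamma L\le1$,

$$
\big|\operatorname{Var}\mathcal N_L(E,\omega)-V_0\big|\le \text{const}\cdot\big(\bar s\sqrt{\gamma L}+\bar s^2\gamma L\big) \tag{3.13}
$$

with an absolute constant. The bound is uniform in $m$. It therefore proves the Wigner–Dyson number variance throughout the diffusive regime $1/\gamma m\ll L\ll1/\gamma$.

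## IV. Level Counts Expressed as Martingales

The proofs use the phase invariance of the disorder twice. It removes the energy dependent Itô correction from the logarithm of the transfer determinant. It also makes the reflection matrix a martingale in the length.

### A. Arbitrary Wires

By Eq. (2.1),

$$
d\ln\det\psi_-=-i\operatorname{tr}(z-h_-)\,dx+\operatorname{tr}(dW^\dagger\circ r).
$$

Phase invariance implies that the covariation of $W$ with itself vanishes, and only that of $W$ with $W^\dagger$ survives. By Eq. (2.5), the Itô correction is therefore the constant $\frac12\mathbb E\operatorname{tr}W(1)^\dagger W(1)\,dx$. Up to a term independent of $z$,

$$
\ln\det\psi_-(L,z)=-in_-zL+M(L,z),\qquad M(L,z)=\int_0^L\operatorname{tr}\big(dW^\dagger\,r(x,z)\big), \tag{4.1}
$$

where the integral is an Itô integral. The brackets are

$$
\langle M(z),M(z')\rangle=0,\qquad\langle M(z),\overline{M(z')}\rangle=\int_0^LC\big(r(x,z),r(x,z')\big)dx . \tag{4.2}
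$$

*Counting the levels.* Let $S(E)$ be the scattering matrix, which maps $(\psi_+(0),\psi_-(L))$ to $(\psi_-(0),\psi_+(L))$. By Eq. (2.3) it is unitary and $-iS^\dagger\partial_ES$ is positive definite. The eigenphases of $US(E)$ thus increase strictly with $E$, and the levels are their passages through multiples of $2\pi$. Consequently $\mathcal N_L$ differs by less than $n$ from the increment of $(2\pi)^{-1}\arg\det S$.

We have $\det S=\pm\det T_{++}/\det T_{--}$. From $T^{-1}=\Sigma T^\dagger\Sigma$ and Jacobi's formula for complementary minors,

$$
\det T_{++}=\det T\,\overline{\det T_{--}} .
$$

Furthermore, $\det T$ equals $e^{i(n_+-n_-)EL}$ times a factor independent of $E$. Since $T_{--}=\psi_-$ for $r_0=0$, Eq. (4.1) gives

$$
\Big|\,\mathcal N_L(E,\omega)-\frac{nL\omega}{2\pi}+\frac1\pi\operatorname{Im}\big(M(L,E+\omega)-M(L,E)\big)\Big|<n . \tag{4.3}
$$

*The reflection martingale.* Let $r_x(z)$ be the reflection matrix, seen from the right, of an open wire occupying $[-x,0]$. It has the law of $r(x,z)$. For $x'>x$,

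$$
r_{x'}=F(\tilde r),\qquad F(\tilde r)=(T_{++}\tilde r+T_{+-})(T_{-+}\tilde r+T_{--})^{-1},
$$

where $T$ belongs to $[-x,0]$ and $\tilde r$ is the reflection matrix of $[-x',-x]$. In particular $F(0)=r_x$.

Multiplying $W$ by $e^{i\varphi}$ on $[-x',-x]$ preserves its law and multiplies $\tilde r$ by $e^{i\varphi}$. The function $\zeta\mapsto F(\zeta\tilde r)$ is holomorphic on the closed unit disc. The mean value property gives

$$
\mathbb E\big[r_{x'}(z)\,\big|\,W\text{ on }[-x,0]\big]=r_x(z),\qquad\operatorname{Im}z\ge0 . \tag{4.4}
$$

So $r_x(z)$ is a bounded martingale in $x$. It converges in mean square to a limit $r_\infty(z)$, also for real $z$.

For real $E$, replacing $dW(y)$ by $e^{-2iEy}dW(y)$ preserves the law of the noise. By Eq. (2.5) it turns the family $r_x(z+E)$ into the family $r_x(z)$, for all $x$ and $z$ at once. The function $\mathbb E\,C(r_x(z),r_x(z'))$ is thus invariant under common real shifts. It is holomorphic in $z$, antiholomorphic in $z'$ and continuous up to the real axis. Hence it equals $\Phi_x(z-\bar z')$, where $\Phi_x$ is bounded and holomorphic in the upper half plane and positive definite on the real axis. By the theorems of Bochner and Paley–Wiener,

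$$
\Phi_x(\omega)=\int_{[0,\infty)}e^{i\omega t}\,\mathcal I_x(dt)
$$

with a positive measure $\mathcal I_x$.

By Eq. (4.4), $\Phi_{x'}-\Phi_x$ is the corresponding function for the increment $r_{x'}-r_x$, so it is positive definite as well. The measures $\mathcal I_x$ therefore increase with $x$. Their masses are bounded, and they converge in total variation to a measure $\mathcal I$. Taking $z=z'=i\eta$ proves Eq. (3.1).

*Variance and limit law.* Equation (4.2) yields

$$
\operatorname{Var}\,\frac1\pi\operatorname{Im}\big(M(L,E+\omega)-M(L,E)\big)=\frac1{\pi^2}\int_0^Ldx\int(1-\cos\omega t)\,\mathcal I_x(dt). \tag{4.5}
$$

Together with Eq. (4.3) and $\mathcal I_x\uparrow\mathcal I$, this proves Eqs. (3.2) and (3.3).

As $x\to\infty$, $r(x,E)$ approaches in mean square the matrix $r_\infty(E)$ built from the noise to the left of $x$. The latter is a stationary ergodic process in $x$. The second bracket in Eq. (4.2), divided by $L$, thus converges in probability to $\int e^{i(E-E')t}\,\mathcal I(dt)$. The martingale central limit theorem [15] and Eq. (4.3) complete the proof of Theorem 1.

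### B. Long Isotropic Wires

Let $v$ run through a real basis of $\mathcal W$ which is orthonormal for $\operatorname{Re}\operatorname{tr}(aa'^\dagger)$. Then $W=\sqrt{\gamma/2}\sum_v vB_v$ with independent standard Brownian motions $B_v$. Let $X_v$ be the vector field $v-rv^\dagger r$, and let $\mathcal E$ be the vector field $r$. At $z=i\eta$ the generator of Eq. (2.5) is

$$
\mathcal L=\mathcal L_0-2\eta\,\mathcal E,\qquad\mathcal L_0=\frac\gamma4\sum_vX_v^2 . \tag{4.6}
$$

The $X_v$ generate Möbius transformations of the open unit ball of $\mathcal W$. These preserve a measure $\nu$ whose radial part is [16]

$$
J(R)\,dR=\prod_{i<j}|R_i-R_j|^\beta\prod_iR_i^{\,b}(1-R_i)^{-2-\beta(m-1)-b}\,dR_i . \tag{4.7}
$$

Each $X_v$ is therefore antisymmetric with respect to $\nu$. From $X_v(rr^\dagger)=(1-rr^\dagger)vr^\dagger+rv^\dagger(1-rr^\dagger)$ we obtain

$$
X_v\operatorname{tr}f(rr^\dagger)=2\operatorname{Re}\operatorname{tr}\big[v^\dagger(1-rr^\dagger)f'(rr^\dagger)\,r\big]. \tag{4.8}
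$$

Take $G=\operatorname{tr}(1-rr^\dagger)^{-1}$ and $a=(1-rr^\dagger)^{-1}r\in\mathcal W$. By Eq. (4.8), $\sum_v(X_vG)X_v$ is the vector field $2(a-ra^\dagger r)=2r$. Hence

$$
\mathcal L=\frac\gamma4\sum_v\Big(X_v^2-\frac{4\eta}{\gamma}(X_vG)X_v\Big),
$$

which is symmetric with respect to the finite measure $e^{-4\eta G/\gamma}\nu$.

By Eq. (2.3) the process started at $0$ never leaves the open ball. It is elliptic there, because $v\mapsto v-rv^\dagger r$ is invertible for $\|r\|<1$. Its law therefore converges to this measure, normalized [15]. In the variables

$$
\mu_i=\frac{2\eta}{\kappa}\,\frac{R_i}{1-R_i}
$$

all powers of $1-R_i$ cancel, and the limit law is the Laguerre ensemble (2.6). Thus

$$
\int e^{-2\eta t}\,\mathcal I(dt)=\gamma d\;\mathbb E\sum_iR_i=\gamma d\int_0^\infty\frac{\kappa\mu}{\kappa\mu+2\eta}\,\rho(\mu)\,d\mu .
$$

Inverting the Laplace transform gives

$$
\frac{\mathcal I(dt)}{dt}=\gamma d\int_0^\infty\kappa\mu\,e^{-\kappa\mu t}\rho(\mu)\,d\mu .
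$$

With Eq. (3.2), this proves Theorem 2.

### C. Isotropic Wires of Finite Length

Now $b=0$, and we start Eq. (2.5) from $r_0=u_0$. For real $E$ the matrix $r=r(L,E)$ is unitary. The levels are the energies at which $u^\dagger r$ has eigenvalue one. Its eigenphases increase with $E$, again by Eq. (2.3).

The same equation gives $\psi_+^\dagger(T_{++}-rT_{-+})=u_0^\dagger$. A Schur complement gives $\det T=\det\psi_-\det(T_{++}-rT_{-+})$. As $\det T$ does not depend on $E$, it follows that

$$
\arg\det r=-2\arg\det\psi_-+\text{const}.
$$

The fractional parts of the eigenphases are accounted for by $\operatorname{Im}\ln(1-e^{i\varphi})=(\varphi-\pi)/2$ for $0<\varphi<2\pi$. Equation (4.3) is thereby replaced by the almost sure identity

$$
\mathcal N_L(E,\omega)=\frac{nL\omega}{2\pi}-\frac1\pi\operatorname{Im}\big(Y(E+\omega)-Y(E)\big),\qquad
Y=M-\sum_{k\ge1}\frac{\operatorname{tr}(u^\dagger r)^k}{k}. \tag{4.9}
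$$

The series converges in mean square over $u$. Indeed, the eigenvalues of $u^\dagger r$ form a circular ensemble with $m$ levels of multiplicity $d$.

We use the following results of Faraut and Korányi [17]. There are polynomials $\mathcal K_\lambda(r,r')$, homogeneous of degree $|\lambda|$ in $r$ and in $\bar r'$, such that

$$
\det(1-ru^\dagger)^{-\alpha/d}=\sum_\lambda(\alpha)_\lambda\,\mathcal K_\lambda(r,u),\qquad(\alpha)_\lambda=\prod_{s\in\lambda}(\alpha+c(s)), \tag{4.10}
$$

$$
\mathbb E_u\,\mathcal K_\lambda(r,u)\overline{\mathcal K_{\lambda'}(r',u)}=\delta_{\lambda\lambda'}\frac{\mathcal K_\lambda(r,r')}{(1+\theta(m-1))_\lambda}. \tag{4.11}
$$

On the diagonal, $\mathcal K_\lambda(r,r)=e_\lambda\,\phi_\lambda(R)$. Here $\phi_\lambda$ is the Jack polynomial with parameter $1/\theta$, normalized by $\phi_\lambda(1,\dots,1)=1$, and

$$
e_\lambda=\prod_{s\in\lambda}\frac{\theta m+c(s)}{(a(s)+\theta l(s)+\theta)(a(s)+\theta l(s)+1)} .
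$$

Differentiating Eq. (4.10) at $\alpha=0$ and using Eq. (4.11), we find

$$
\mathbb E_u\sum_{k\ge1}\frac{\operatorname{tr}(u^\dagger r)^k\,\overline{\operatorname{tr}(u^\dagger r')^k}}{k^2}=d^2\sum_{\lambda\ne\emptyset}w_\lambda\frac{\mathcal K_\lambda(r,r')}{e_\lambda}. \tag{4.12}
$$

Setting $r=r'$ shows that $\sum_\lambda w_\lambda<\infty$.

The gauge transformation of Section IV A now multiplies $r(x,z)$ by a phase common to all $z$. This leaves $\mathcal K_\lambda$ unchanged. As before,

$$
\mathbb E\,\mathcal K_\lambda\big(r(x,z),r(x,z')\big)=e_\lambda\,f_\lambda(x,z-\bar z'),
$$

with $f_\lambda$ holomorphic in the upper half plane and continuous up to the real axis.

The phase of $u$ is uniform. The terms of the series in Eq. (4.9) are therefore orthogonal to $M$ and to each other, and averages of products of two terms without complex conjugation vanish. Moreover $C(r,r')=\gamma d\,\mathcal K_{(1)}(r,r')$ and $e_{(1)}=m$. Equations (4.2) and (4.12) then give

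$$
\pi^2\operatorname{Var}\mathcal N_L=\gamma dm\int_0^L\big(1-\operatorname{Re}f_{(1)}(x,\omega)\big)dx+d^2\sum_{\lambda\neq\emptyset} w_\lambda\big(1-\operatorname{Re}f_\lambda(L,\omega)\big). \tag{4.13}
$$

It remains to find $f_\lambda$. For this it suffices to know the one–point functions

$$
f_\lambda(x,2i\eta)=\mathbb E\,\phi_\lambda\big(R(x,i\eta)\big),
$$

which lie in $[0,1]$ and equal one at $x=0$. Appendix A shows that

$$
\mathcal L\phi_\lambda=\sum_{i,\pm}p_i^\pm\,(\phi_{\lambda\pm\epsilon_i}-\phi_\lambda)-4\eta|\lambda|\,\phi_\lambda,\qquad\sum_ip_i^+=\sum_ip_i^- , \tag{4.14}
$$

where $\lambda\pm\epsilon_i$ has one box more or fewer in row $i$.

By the second relation, $|\lambda(x)|$ is a non–negative martingale when stopped at any level. Only finitely many diagrams lie below a given level, so the process does not explode. By the first relation and Itô's formula, $f_\lambda(x,2i\eta)$ is a bounded solution of the backward equation of this process with killing rate $4\eta|\lambda|$. The Feynman–Kac formula gives

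$$
f_\lambda(x,2i\eta)=\mathbb E_\lambda e^{-2\eta t_x}.
$$

By analytic continuation, $f_\lambda(x,\omega)=\mathbb E_\lambda e^{i\omega t_x}$. Inserting this into Eq. (4.13) proves Theorem 3.

### D. Special Cases and Limits

Equation (3.5) follows from the formula of Haagerup and Thorbjørnsen [18] for $\beta=2$,

$$
\int_0^\infty\mu e^{-\tau\mu}\rho(\mu)\,d\mu=\frac{n_+n_-\,{}_2F_1(1-n_+,1-n_-;2;\tau^2)}{(1+\tau)^{n}} .
$$

For $\tau=my$ and $m\to\infty$, the term $\tau^{2(m-1-j)}$ of the hypergeometric polynomial contributes $e^{-2/y}y^{-2j-b}/j!(j+b)!$ to $K$. Dominated convergence gives the Bessel function.

For $b=0$, a common shift of all $\mu_i$ in Eq. (2.6) shows that the smallest one is exponentially distributed with rate $m$, independently of the gaps. For $\beta=1$ and $m=2$ the gap has density $\mu e^{-\mu}$, which gives Eq. (3.6). In general the two–point density near the origin is $O(|\mu-\mu'|^\beta)$, so that

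$$
\rho(\mu)=me^{-m\mu}+O(\mu^{1+\beta}).
$$

Inserting this into Eq. (3.4) gives Eq. (3.7). For $b>0$ we have $\rho(\mu)\sim\text{const}\cdot\mu^b$, which gives Eq. (3.8).

To prove Eq. (3.13), start the process from a diagram with $k$ boxes. By Eq. (A5) below, its total jump rate is at most $\gamma(2|\lambda|^2+4m|\lambda|)$. Gronwall's inequality shows that $|\lambda(x)|$ is a square integrable martingale, with variance $O(\gamma L(k^2+mk))$ for $x\le L\le1/\gamma$.

Thus $t_x$ has mean $2kx$. Since $1-\cos y\le|y|$, the first term of Eq. (3.12) is $O(\bar s\gamma L)$. In the second term, Taylor's formula gives

$$
\big|\mathbb E_\lambda\cos\omega t_L-\cos2k\omega L\big|\le\text{const}\cdot\min\Big(1,\ \bar s^2\gamma L\,\frac{k^2+mk}{m^2}\Big).
$$

By Eq. (4.12), $k^2\sum_{|\lambda|=k}w_\lambda$ is the mean square of the $k$th power sum in the circular ensemble with $m$ levels. The explicit form factors of the three circular ensembles [19] imply that the $w_\lambda$ with $k_0\le|\lambda|<2k_0$ sum to $O(\min(1,m/k_0))$. Summation over $k_0=1,2,4,\dots$ yields $O(\bar s^2\gamma L)$ from $k_0\le m$ and $O(\bar s\sqrt{\gamma L})$ from $k_0>m$. This proves Eq. (3.13).

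## V. Summary and Conclusion

We proved that the two–level correlations of a disordered wire are determined by the one–point statistics of its reflection matrix under absorption. For long wires this is a single identity, valid for any cross section and any phase invariant covariance. With isotropy it becomes the closed formula (3.4) for all channel numbers and all three symmetry classes. At finite length, Eq. (3.12) connects the random matrix and the localized regimes.

In Ref. [3], the reduction to one–point functions comes from determinants and Pfaffians. Here it comes from analyticity and phase invariance, and so it survives Anderson localization.

The results have limits. They concern the white noise model (2.1). Equation (3.12) is an exact representation rather than a closed form, and we have not taken its limit of infinitely many channels at fixed $\gamma L$. Beyond the central limit theorem, they do not determine correlations of three or more levels.

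## Appendix A: The Generator Acting on Jack Polynomials

Let $b=0$. The operator $\mathcal L_0$ preserves the functions of $R_1,\dots,R_m$ and is symmetric with respect to $\nu$. By Eq. (4.8),

$$
\frac\gamma4\sum_v(X_vR_i)(X_vR_j)=\frac\gamma d\,\delta_{ij}R_i(1-R_i)^2 .
$$

Its radial part is therefore $(\gamma/d)J^{-1}\sum_i\partial_iJR_i(1-R_i)^2\partial_i$. On symmetric polynomials this identity extends to the closed ball by continuity. Introduce

$$
D_k=\sum_iR_i^k\partial_i^2+2\theta\sum_{i\ne j}\frac{R_i^k}{R_i-R_j}\partial_i,\qquad F_k=\sum_iR_i^k\partial_i,\qquad\mathcal D=\tfrac12D_2-\theta(m-1)F_1 .
$$

Sorting by degree gives

$$
\frac d\gamma\mathcal L_0=\big[D_1+F_0\big]-\big[4\mathcal D+2(1+\theta(m-1))F_1\big]+\big[D_3+(1-2\theta(m-1))F_2\big]. \tag{A1}
$$

With $e_1=\sum_iR_i$, direct calculation shows that

$$
[\mathcal D,e_1]=F_2,\qquad[\mathcal D,F_2]=D_3+(1-2\theta(m-1))F_2,\qquad[F_0,\mathcal D]=D_1-\theta(m-1)F_0 . \tag{A2}
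$$

We use the eigenvalue equation and the Pieri formulae for Jack polynomials [14,20]:

$$
\mathcal D\phi_\lambda=\chi_\lambda\phi_\lambda,\qquad e_1\phi_\lambda=\sum_iA_i^+\phi_{\lambda+\epsilon_i},\qquad F_0\phi_\lambda=\sum_i\big(k_i+\theta(m-1)\big)A_i^-\phi_{\lambda-\epsilon_i}, \tag{A3}
$$

where $\chi_\lambda=\sum_{s\in\lambda}c(s)$. Adding a box in row $i$ raises $\chi_\lambda$ by $k_i$, and removing one lowers it by $k_i-1$.

By Eq. (A2), the last bracket in Eq. (A1) is $[\mathcal D,[\mathcal D,e_1]]$, and the first is $[F_0,\mathcal D]+(1+\theta(m-1))F_0$. Hence

$$
\mathcal L_0\phi_\lambda=\sum_{i,\pm}p_i^\pm\phi_{\lambda\pm\epsilon_i}-\frac\gamma d\big(4\chi_\lambda+2(1+\theta(m-1))|\lambda|\big)\phi_\lambda . \tag{A4}
$$

The flows of the $X_v$ preserve the set $rr^\dagger=1$, on which all $\phi_\lambda$ equal one. Evaluating Eq. (A4) there gives

$$
\sum_{i,\pm}p_i^\pm=\frac\gamma d\big(4\chi_\lambda+2(1+\theta(m-1))|\lambda|\big). \tag{A5}
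$$

Since $\mathcal E\phi_\lambda=2|\lambda|\phi_\lambda$, this proves the first relation in Eq. (4.14).

For the second relation, expand at infinity

$$
\Pi(y)=\prod_j\frac{y-k_j+\theta}{y-k_j}=1+\frac{a_1}{y}+\frac{a_2}{y^2}+\frac{a_3}{y^3}+\cdots,\qquad a_1=\theta m .
$$

Summing the residues of $y^2\Pi(y)$ gives $\theta\sum_ik_i^2A_i^+=a_3$. Summing those of $(y+a_1)^2/\Pi(y)$, whose poles lie at $y=k_i-\theta$, gives

$$
-\theta\sum_i\big(k_i+\theta(m-1)\big)^2A_i^-=-(a_3-2a_1a_2+a_1^3)+2a_1(a_1^2-a_2)-a_1^3=-a_3 .
$$

The total rates of adding and of removing a box are therefore equal.
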